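# Strong Equivalence under the Well-Founded Semantics Is Equivalence in a Four-Valued Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when one normal logic program can replace another inside every normal program without changing the well-founded model. This holds exactly when the two programs are equivalent in a certain four-valued logic, and no three-valued logic has this property. The known sufficient conditions, equivalence in infinite-valued logic and equivalence in HT², are both strictly stronger. We give a complete calculus for the logic and extend the characterization to programs with hidden atoms. We also characterize strong equivalence under the partial stable, regular and L-stable semantics, and determine the complexity of all these problems.

## 1. Introduction

Normal programs $\Pi_1,\Pi_2$ are *strongly equivalent* under a semantics $\sigma$, written $\Pi_1\equiv_\sigma\Pi_2$, if $\Pi_1\cup R$ and $\Pi_2\cup R$ have the same $\sigma$-models for every normal program $R$. We call $R$ the *context*.

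### Previous results

For stable models, Lifschitz, Pearce and Valverde [10] proved that strong equivalence is equivalence in the three-valued logic of here-and-there. Their theorem has been extended widely, most recently to higher-order programs [5]. For the well-founded semantics [15, 14] and the related partial semantics, the best results I know are these.

* Nomikos, Rondogiannis and Wadge [11] proved that equivalence in an infinite-valued logic is **sufficient** for well-founded strong equivalence. Their condition is exact for a finer semantics, which also records the stage at which each atom is decided.
* Cabalar, Odintsov, Pearce and Valverde [1, 2] characterized strong equivalence in partial equilibrium logic by the six-valued logic HT². Their contexts are **arbitrary propositional theories**. For normal contexts this again gives a sufficient condition, and leaves open whether it is necessary.

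Neither condition is necessary (Section 4). To my knowledge, no exact characterization for normal contexts was known.

### New results

Take five linearly ordered truth values, with the following negation.

| $x$ (increasing) | $\mathsf f$ | $\mathsf f^*$ | $\mathsf u$ | $\mathsf t^*$ | $\mathsf t$ |
|---|---|---|---|---|---|
| $\mathrm{not}\,x$ | $\mathsf t$ | $\mathsf u$ | $\mathsf u$ | $\mathsf f$ | $\mathsf f$ |

The value of a rule body is the minimum of the values of its literals, and is $\mathsf t$ if the body is empty. A valuation *satisfies* a rule if the value of the head is at least that of the body. For a set $L$ of values, an *$L$-model* of a program is a valuation of the atoms in $L$ that satisfies all its rules.

**Theorem 1.** *In each row below, two normal programs, finite or infinite, are strongly equivalent if and only if they have the same $L$-models.*

| Semantics | $L$ |
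|---|---|
| well-founded | $L_{\rm wf}=\{\mathsf f,\mathsf f^*,\mathsf u,\mathsf t\}$ |
| regular | $L_{\rm reg}=\{\mathsf f,\mathsf u,\mathsf t^*,\mathsf t\}$ |
| L-stable | $L_{\rm reg}$ |
| partial stable | $L_{\rm ps}$, all five values |

*If $v$ is an $L$-model of just one of the programs, some separating context mentions only atoms $a$ with $v(a)\ne\mathsf f$ and has at most two rules per atom.*

The theorem of [10] is the corresponding statement for stable models and $\{\mathsf f,\mathsf t^*,\mathsf t\}$. We prove four further results.

* Four values are optimal for the well-founded semantics, even without truth-functionality (Theorem 2).
* Seven inference schemes generate all well-founded strong equivalences (Theorem 3).
* The characterization extends to programs with hidden and read-only atoms (Theorem 4).
* All these equivalences are coNP-complete. For Datalog with negation, those of Theorem 1 are coNEXPTIME-complete (Theorem 5).

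### Method

The approach comes from the work of Charalambidis, Nomikos and Rondogiannis on ordered disjunction [4]. They use a second kind of falsity, $F^*$, so that the intended models depend only on the set of many-valued models. They then turn a separating valuation into a separating context, using self-negating rules to keep atoms from being false.

Here $\mathsf f^*$ means "still undefined, but unfounded". Its negation must therefore be undefined, whereas the negation of $F^*$ in [4] is true. Our use of rules $a\leftarrow b$ in contexts goes back to [10], and our description of models by reducts follows Turner [13].

## 2. Preliminaries

Fix a set $At$ of atoms. A rule has the form $a\leftarrow\Delta$, where $a$ is an atom and $\Delta$ is a finite set of literals $b$ or $\mathrm{not}\,b$. A program is a set of rules.

The reduct $\Pi^Y$ is obtained by deleting each rule that contains $\mathrm{not}\,b$ for some $b\in Y$, and then deleting the remaining negative literals. Put
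$$C_\Pi(Z,Y)=\text{the least superset of $Z$ closed under }\Pi^Y,\qquad \Gamma_\Pi(Y)=C_\Pi(\emptyset,Y).$$
The set $C_\Pi(Z,Y)$ is monotone in $\Pi$ and $Z$, and antitone in $Y$. A set closed under $\Pi^Y$ is closed under $\Pi^{Y'}$ for all $Y'\supseteq Y$. We use these facts freely, along with Tarski's principle: if $g$ is monotone and $g(S)\subseteq S$, then $\mathrm{lfp}\,g\subseteq S$.

A *partial interpretation* is a pair $(T,P)$ with $T\subseteq P$. Atoms in $T$ are true, atoms outside $P$ are false, and the rest are undefined. Write $(T,P)\sqsubseteq(T',P')$ if $T\subseteq T'$ and $P\supseteq P'$. The following definitions and facts are standard [6, 12, 14].

* $(T,P)$ is a *partial stable model* of $\Pi$ if $T=\Gamma_\Pi(P)$ and $P=\Gamma_\Pi(T)$.
* The *well-founded model* is $\mathrm{WF}(\Pi)=(T,\Gamma_\Pi(T))$, where $T=\mathrm{lfp}\,\Gamma_\Pi^2$. It is the $\sqsubseteq$-least partial stable model.
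* A partial stable model is *regular* if it is $\sqsubseteq$-maximal among partial stable models, *L-stable* if $P\setminus T$ is inclusion-minimal among them, and *stable* if $T=P$.

We identify a valuation with the chain $H\subseteq T\subseteq X\subseteq P$ of the sets of atoms with value at least $\mathsf t,\mathsf t^*,\mathsf u,\mathsf f^*$, respectively.

**Lemma 1.** *$(H,T,X,P)$ is a model of $\Pi$ iff $H$ and $T$ are closed under $\Pi^P$, and $X$ and $P$ are closed under $\Pi^T$.*

*Proof.* A rule is satisfied iff its head reaches each of the four thresholds that its body reaches. The literal $\mathrm{not}\,b$ reaches either upper threshold iff $b\notin P$. It reaches either lower threshold iff $b\notin T$. ∎

The $L_{\rm wf}$-valuations are those with $H=T$, and we write them as triples $(T,X,P)$. The $L_{\rm reg}$-valuations are those with $X=P$. We call $(T,P)$ a *three-valued model* if $(T,T,P,P)$ is a model. By Lemma 1, every model $(H,T,X,P)$ gives a three-valued model $(T,P)$.

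For $A\subseteq Z$ define
$$\mathrm{pin}(A,Z)=\{a\leftarrow\ :a\in A\}\cup\{a\leftarrow\mathrm{not}\,a:a\in Z\}.$$

**Lemma 2.** *A partial interpretation $(T,P)$ is a partial stable model of $\Pi\cup\mathrm{pin}(A,Z)$ iff*
$$T=C_\Pi(A,P)\quad\text{and}\quad P=C_\Pi(Z,T).$$
*In the well-founded model, $T$ is the least fixpoint of $Y\mapsto C_\Pi(A,C_\Pi(Z,Y))$.*

*Proof.* The operator of the extended program is $\Gamma'(Y)=C_\Pi(A\cup(Z\setminus Y),Y)$. If $(T,P)$ is partial stable, then $P\supseteq T\cup(Z\setminus T)\supseteq Z$, and both equations follow.

Conversely, assume the equations. Then $Z\subseteq P$, so $\Gamma'(P)=T$. The set $\Gamma'(T)$ contains both $\Gamma'(P)=T$ and $Z\setminus T$. It therefore contains $Z$ and equals $C_\Pi(Z,T)=P$.

Finally, let $T$ be the stated least fixpoint, let $P=C_\Pi(Z,T)$, and let $(T',P')$ be the well-founded model. By the first part $T'$ is a fixpoint of the same map, so $T\subseteq T'\subseteq P'\subseteq P$. Thus $(T,P)$ is a partial stable model below $(T',P')$, and the two are equal. ∎

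**Lemma 3.** *$(T,P)$ is a three-valued model of $\Pi$ iff it is a partial stable model of $\Pi\cup\mathrm{pin}(T,P)$. In that case it is the only one.*

*Proof.* The equivalence is immediate from Lemmas 1 and 2. Any partial stable model $(T',P')$ of this program has $T'\supseteq T$ and $P'\supseteq P$. If $(T,P)$ is a three-valued model, it follows that $T'=C_\Pi(T,P')\subseteq C_\Pi(T,P)=T$ and $P'=C_\Pi(P,T')\subseteq C_\Pi(P,T)=P$. ∎

So if $(T,P)$ is a three-valued model of just one of two programs, $\mathrm{pin}(T,P)$ separates them under all four semantics of Theorem 1.

## 3. Proof of Theorem 1

Having the same $L$-models is preserved when a context is added to both programs. For sufficiency it is therefore enough to show that programs with the same $L$-models have the same $\sigma$-models. Write $\Gamma_i=\Gamma_{\Pi_i}$.

### 3.1 The well-founded semantics

**Sufficiency.** Suppose $\Pi_1,\Pi_2$ have the same $L_{\rm wf}$-models. Let $\mathrm{WF}(\Pi_i)=(T_i,P_i)$ and $S=T_1\cap T_2$.

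The triple $(T_i,At,At)$ is a model of $\Pi_i$, hence of both programs. So $T_1$ and $T_2$, and therefore $S$, are closed under both $\Pi_1^{At}$ and $\Pi_2^{At}$.

We have $\Gamma_i(S)\supseteq P_i\supseteq S$. Thus $(S,\Gamma_i(S),At)$ is a model of $\Pi_i$, hence of both programs. Each $\Gamma_i(S)$ is then closed under both $\Pi_1^S$ and $\Pi_2^S$, which gives
$$Q:=\Gamma_1(S)=\Gamma_2(S)\supseteq P_1\cup P_2 .$$

The set $T_1$ is closed under $\Pi_1^Q$, because $Q\supseteq P_1$. The set $Q$ is closed under $\Pi_1^{T_1}$, because $T_1\supseteq S$. So $(T_1,Q,Q)$ is a model of $\Pi_1$, hence of $\Pi_2$, and $\Gamma_2(Q)\subseteq T_1$. Also $\Gamma_2(Q)\subseteq\Gamma_2(P_2)=T_2$.

Therefore $\Gamma_2^2(S)\subseteq S$, and Tarski's principle gives $T_2\subseteq S$. By symmetry $T_1=T_2=S$, and then $P_1=P_2=Q$.

**Necessity.** Let $(T,X,P)$ be a model of $\Pi_1$ but not of $\Pi_2$. By Lemma 3 we may assume that $(T,P)$ is a three-valued model of both. Then $X$ is not closed under $\Pi_2^T$. Choose $b\in C_{\Pi_2}(X,T)\setminus X$, and note that $b\in P$. Put
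$$E=\{a\leftarrow b:a\in P\setminus X\},\qquad R=E\cup\mathrm{pin}(T,X).$$

Let $\mathrm{WF}(\Pi_1\cup R)=(T',P')$. By Lemma 2, $T'\supseteq T$ and
$$P'=C_{\Pi_1\cup E}(X,T')\subseteq C_{\Pi_1\cup E}(X,T)=X.$$
So $b$ is false in this model.

On the other hand, $C_{\Pi_2\cup E}(X,T)$ contains $b$ and so equals $P$. Also $C_{\Pi_2\cup E}(T,P)=T$, since $b\notin T$. By Lemma 2, $(T,P)$ is a partial stable model of $\Pi_2\cup R$. As $b\in P$, the atom $b$ is not false in $\mathrm{WF}(\Pi_2\cup R)$.

### 3.2 Regular and L-stable models

**Sufficiency.** Suppose the $L_{\rm reg}$-models coincide. We claim that every partial stable model of either program lies $\sqsubseteq$-below a partial stable model of the other.

Let $(T,P)$ be partial stable for $\Pi_1$. It is a three-valued model of both programs. Hence $\Gamma_2(T)\subseteq P$, and $P$ is closed under both reducts $\Pi_i^P$. A set $H\subseteq P$ is then closed under $\Pi_i^P$ iff $(H,P,P,P)$ is a model of $\Pi_i$. It follows that $\Gamma_2(P)=\Gamma_1(P)=T$.

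The map $\Psi(T',P')=(\Gamma_2(P'),\Gamma_2(T'))$ sends partial interpretations to partial interpretations and is $\sqsubseteq$-monotone. We have shown that $(T,P)\sqsubseteq\Psi(T,P)$. Chains of partial interpretations have suprema, so transfinite iteration reaches a fixpoint of $\Psi$ above $(T,P)$. This proves the claim.

Let $M$ be regular for $\Pi_1$. The claim gives $M\sqsubseteq N$ for some partial stable model $N$ of $\Pi_2$. For every such $N$ it gives $N\sqsubseteq M'$ with $M'$ partial stable for $\Pi_1$, which forces $M=N=M'$. So $M$ is regular for $\Pi_2$.

Let $M$ be L-stable for $\Pi_1$. It is regular, hence partial stable for $\Pi_2$. If $\Pi_2$ had a partial stable model with a strictly smaller set of undefined atoms, the claim would give one for $\Pi_1$. So $M$ is L-stable for $\Pi_2$.

**Necessity.** Let $(H,T,P,P)$ be a model of $\Pi_1$ but not of $\Pi_2$. Again we may assume that $(T,P)$ is a three-valued model of both. Then $P$ is closed under $\Pi_2^P$ and $H$ is not. Choose $b\in C_{\Pi_2}(H,P)\setminus H$, and put
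$$R=\{a\leftarrow\ :a\in H\}\cup\{a\leftarrow b:a\in P\setminus H\}.$$
Then $\Gamma_{\Pi_2\cup R}(P)=P$, whereas $\Gamma_{\Pi_1\cup R}(P)=H\neq P$. So $(P,P)$ is regular and L-stable for $\Pi_2\cup R$, but is not even partial stable for $\Pi_1\cup R$.

### 3.3 Partial stable models

**Sufficiency.** We show that $(T,P)$ is partial stable iff $(T,T,P,P)$ is a model and is the only model of the form $(H,T,X,P)$. The forward direction follows from Lemma 1.

For the converse, $(\Gamma(P),T,P,P)$ is a model, so $\Gamma(P)=T$. Then $T=\Gamma(P)\subseteq\Gamma(T)\subseteq P$. Hence $(T,T,\Gamma(T),P)$ is a model, and $\Gamma(T)=P$.

**Necessity.** By Lemma 1, $(H,T,X,P)$ is a model iff both $(T,T,X,P)$ and $(H,T,P,P)$ are. A separating valuation therefore yields, by 3.1 or 3.2, a context in which the well-founded or the regular models differ. The partial stable models differ in that context too.

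All the contexts constructed mention only atoms of $P$ and have at most two rules per atom. This completes the proof of Theorem 1. ∎

## 4. Comparisons and optimality

**Corollary.** *Two programs are strongly equivalent under partial stable models iff they are strongly equivalent under both the well-founded and the stable semantics. Moreover,*
$$\equiv_{\rm ps}\ \Rightarrow\ \equiv_{\rm wf},\qquad \equiv_{\rm ps}\ \Rightarrow\ \equiv_{\rm reg}\ \Leftrightarrow\ \equiv_{\text{L-stable}}\ \Rightarrow\ \equiv_{\rm stable},$$
*and no implications hold except those that follow by transitivity.*

*Proof.* A valuation $(H,T,X,P)$ is a model iff $(T,T,X,P)$ and $(H,P,P,P)$ are. With Theorem 1 and [10], this proves the first sentence. The implications follow from the inclusions between the sets of values. Three examples, each comparing $\Pi$ with $\Pi\cup\{r\}$, exclude all other implications.

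1. Let $\Pi=\{a\leftarrow\mathrm{not}\,a;\ b\leftarrow\mathrm{not}\,a\}$ and $r=(a\leftarrow\mathrm{not}\,b)$. In an $L_{\rm wf}$-model of $\Pi$, either $a=\mathsf t$, or $a=\mathsf u$ and $b\ge\mathsf u$. So $r$ holds. But only $\Pi\cup\{r\}$ has a stable model.
2. Let $\Pi=\{a\leftarrow\mathrm{not}\,a;\ a\leftarrow\mathrm{not}\,b\}$ and $r=(b\leftarrow\mathrm{not}\,a)$. In an $L_{\rm reg}$-model of $\Pi$, either $a\ge\mathsf t^*$, or $a=\mathsf u$ and $b\ge\mathsf u$. So $r$ holds. But adding $r$ changes the well-founded value of $b$ from false to undefined.
3. Let $\Pi=\emptyset$ and $r=(a\leftarrow b,\mathrm{not}\,b)$. This rule is valid over $\{\mathsf f,\mathsf t^*,\mathsf t\}$ and fails for $a=\mathsf f$, $b=\mathsf u$. ∎

**The condition of [11] is not necessary.** The programs $\{a\leftarrow\}$ and $\{a\leftarrow;\ b\leftarrow\mathrm{not}\,a\}$ have the same five-valued models. In infinite-valued logic, $a=T_0$, $b=F_0$ satisfies only the first, because $\mathrm{not}\,T_0=F_1>F_0$.

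**HT²-equivalence is not necessary.** On normal programs, the HT²-models are the quadruples that satisfy the closure conditions of Lemma 1, with $H\subseteq T\subseteq P$ and $H\subseteq X\subseteq P$. The inclusion $T\subseteq X$ is not required. Let
$$\Pi=\{a\leftarrow b,\mathrm{not}\,a;\ \ a\leftarrow\mathrm{not}\,b\},\qquad r=(a\leftarrow\mathrm{not}\,a).$$
If a five-valued model of $\Pi$ had $a\le\mathsf f^*$, the first rule would force $b\le\mathsf f^*$ and the second would fail. So $\Pi$ and $\Pi\cup\{r\}$ are strongly equivalent under all our semantics. Yet $H=X=\emptyset$, $T=\{b\}$, $P=\{a,b\}$ is an HT²-model of $\Pi$ that violates $r$.

Next we show that four values are needed. A *model theory* for rules over $n$ atoms is any set $\Omega$ with a satisfaction relation between its elements and those rules. An element satisfies a program if it satisfies every rule of the program.

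**Theorem 2.** *If equivalence in $\Omega$ coincides with $\equiv_{\rm wf}$ on programs over $n$ atoms, then*
$$|\Omega|\ge 2(3^n-2^{n+1}+1).$$
*This exceeds $3^n$ for $n\ge4$, so no three-valued logic characterizes $\equiv_{\rm wf}$. Some such $\Omega$ has at most $2\cdot3^n$ elements.*

*Proof.* Partition the atoms into $A_0,A_1,A_2$, with $A_0$ and $A_1$ nonempty. There are $3^n-2^{n+1}+1$ ways to do so. For each, consider the two valuations $v$ that are $\mathsf t$ on $A_2$, $\mathsf u$ on $A_1$, and either constantly $\mathsf f$ or constantly $\mathsf f^*$ on $A_0$. Pick $z\in A_0$ and $y\in A_1$. Let $r_v$ be $y\leftarrow\mathrm{not}\,z$ in the first case and $z\leftarrow\mathrm{not}\,y$ in the second. Then $v$ violates $r_v$.

Let $\mathrm{Th}(v)$ be the set of rules that $v$ satisfies. We claim that $v$ is the only $L_{\rm wf}$-model $w$ of $\mathrm{Th}(v)$ that violates $r_v$. The facts for $A_2$, the rules $a\leftarrow b$ within each block, and $y\leftarrow\mathrm{not}\,y$ force $w$ to be $\mathsf t$ on $A_2$, constant on each block, and at least $\mathsf u$ on $A_1$.

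* In the first case, violating $r_v$ forces $w(z)=\mathsf f$ and $w(y)=\mathsf u$.
* In the second case, it forces $w(y)=\mathsf u$ and $w(z)\le\mathsf f^*$. The rule $y\leftarrow\mathrm{not}\,z$ belongs to $\mathrm{Th}(v)$ and excludes $w(z)=\mathsf f$.

This proves the claim. In particular, distinct valuations $v$ have distinct theories.

In both $\Omega$ and $L_{\rm wf}$, a program $\Pi$ entails $r$ iff $\Pi\equiv_{\rm wf}\Pi\cup\{r\}$. So some $\omega_v\in\Omega$ satisfies $\mathrm{Th}(v)$ but not $r_v$. Since $\mathrm{Th}(\omega_v)$ does not entail $r_v$, it has an $L_{\rm wf}$-model violating $r_v$. That model must be $v$. Hence $\mathrm{Th}(\omega_v)=\mathrm{Th}(v)$, and the $\omega_v$ are distinct.

For the upper bound, $(T,X,P)$ is a model iff $(T,P,P)$ and $(T,X,At)$ are. There are $3^n$ triples of each of these two forms. ∎

## 5. A complete calculus

Wong [17] gave a complete calculus for strong equivalence of disjunctive programs under stable models. Here is one for the well-founded semantics. It uses only normal rules. Below, $\bar\ell$ is the literal complementary to $\ell$, the $d_i$ are atoms, and $k\ge0$.

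| Scheme | Premises | Conclusion |
|---|---|---|
| Id | none | $a\leftarrow a$ |
| Weak | $a\leftarrow\Delta$ | $a\leftarrow\Delta,\Delta'$ |
| Cut | $h\leftarrow\Delta$; $\ a\leftarrow\Delta,h$ | $a\leftarrow\Delta$ |
| Split | $a\leftarrow\Delta,b$; $\ a\leftarrow\Delta,\mathrm{not}\,b$ | $a\leftarrow\Delta,\mathrm{not}\,a$ |
| Clash | $a\leftarrow\Delta,\mathrm{not}\,a$ | $a\leftarrow\Delta,b,\mathrm{not}\,b$ |
| Neg1 | $h\leftarrow d_1,\dots,d_k$; $\ a\leftarrow\Delta,\mathrm{not}\,d_i$ for all $i$ | $a\leftarrow\Delta,\mathrm{not}\,h$ |
| Neg2 | $h\leftarrow\ell_1,\dots,\ell_k$; $\ a\leftarrow\Delta,\bar\ell_i$ for all $i$; $\ a\leftarrow\Delta,\mathrm{not}\,h,\mathrm{not}\,a$ | $a\leftarrow\Delta,\mathrm{not}\,h$ |

**Theorem 3.** *A rule is derivable from $\Pi$ iff it holds in every $L_{\rm wf}$-model of $\Pi$. Hence $\Pi_1\equiv_{\rm wf}\Pi_2$ iff each program derives all rules of the other.*

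*Proof of soundness.* Id, Weak and Cut are immediate. By considering $v(a)\ge\mathsf u$ and $v(a)<\mathsf u$ separately, we get
$$v\text{ satisfies }a\leftarrow\Delta,\mathrm{not}\,a\iff v(a)\ge\min(v(\Delta),\mathsf u).\tag{1}$$
Split and Clash follow, since $\min(x,\mathrm{not}\,x)\le\mathsf u\le\max(x,\mathrm{not}\,x)$ for all $x$.

For Neg1 with $k>0$, some $i$ has $v(d_i)\le v(h)$, so $v(\mathrm{not}\,h)\le v(\mathrm{not}\,d_i)$. For $k=0$ we have $v(\mathrm{not}\,h)=\mathsf f$.

For Neg2, if the body of the conclusion has value at most $\mathsf u$, apply (1) to the last premise. Otherwise $v(\Delta)=\mathsf t$ and $v(h)=\mathsf f$. Then $v(\ell_i)=\mathsf f$ for some $i$, so $v(\bar\ell_i)=\mathsf t$ and $v(a)=\mathsf t$.

*Proof of completeness.* Suppose $a\leftarrow\Delta$ is not derivable. Say that a set $S$ of literals *proves $a$* if $a\leftarrow S_0$ is derivable for some finite $S_0\subseteq S$. By Zorn's lemma, any set that does not prove $a$ extends to a maximal such set $S$. This set has three properties.

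* (i) $a\notin S$, by Id.
* (ii) If $\ell\notin S$, then $a\leftarrow S_0,\ell$ is derivable for all sufficiently large finite $S_0\subseteq S$, by maximality and Weak.
* (iii) If $S$ contains the body of a rule of $\Pi$, it contains the head, by (ii), Weak and Cut.

*Case 1: $a\leftarrow\Delta,\mathrm{not}\,a$ is not derivable.* Choose $S\supseteq\Delta\cup\{\mathrm{not}\,a\}$. By (ii) and Split, $S$ contains $b$ or $\mathrm{not}\,b$ for each atom $b$. Put $v(b)=\mathsf f^*$ if $b\notin S$, put $v(b)=\mathsf t$ if $\mathrm{not}\,b\notin S$, and put $v(b)=\mathsf u$ otherwise. Then $v(\ell)\ge\mathsf u$ iff $\ell\in S$.

Consider a rule of $\Pi$ with head $h$. If its body has value at most $\mathsf f^*$, the rule holds because no atom has value $\mathsf f$. If its body has value $\mathsf u$, the rule holds by (iii). If its body has value $\mathsf t$, the body consists of atoms $d_i$ with $\mathrm{not}\,d_i\notin S$. Then (ii) and Neg1 give $\mathrm{not}\,h\notin S$, so $v(h)=\mathsf t$.

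Thus $v$ is a model of $\Pi$, and $v(a)=\mathsf f^*<\mathsf u\le v(\Delta)$.

*Case 2: $a\leftarrow\Delta,\mathrm{not}\,a$ is derivable.* Choose $S\supseteq\Delta$. By Clash, $S$ contains no complementary pair. Put $v(b)=\mathsf t$ if $b\in S$, put $v(b)=\mathsf f$ if $\mathrm{not}\,b\in S$, and put $v(b)=\mathsf u$ otherwise.

Consider a rule $h\leftarrow\ell_1,\dots,\ell_k$ of $\Pi$. If its body has value $\mathsf t$, so does $h$, by (iii). The only other possible violation is a body of value $\mathsf u$ with $v(h)=\mathsf f$. In that situation $\mathrm{not}\,h\in S$ and no $\bar\ell_i$ is in $S$. By (ii), the case assumption and Weak, all premises of Neg2 are derivable for a large finite $S_0\subseteq S$. So $S$ proves $a$, a contradiction.

Thus $v$ is a model of $\Pi$, and $v(a)<\mathsf t=v(\Delta)$. ∎

## 6. Programs with hidden atoms

Program transformations often introduce auxiliary atoms that the context may not use. Adapting the head and body alphabets of Woltran [16], fix an *interface* $W\subseteq B\subseteq V\subseteq At$. A context is *admissible* if its heads lie in $W$ and its body atoms lie in $B$. Two programs are *equivalent at the interface* if their well-founded models agree on $V$ in every admissible context.

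Write $Z_W$ for $Z\cap W$, and similarly for $B$ and $V$. Call an $L_{\rm wf}$-model $(T,X,P)$ of $\Pi$ *grounded* if
$$(T,P)=\mathrm{WF}(\Pi\cup\mathrm{pin}(T_W,P_W))\quad\text{and}\quad X=C_\Pi(X_W,T).$$
Its *trace* is $(T_V,X_B,P_V)$. Let $\mathrm{Tr}(\Pi)$ be the set of traces of grounded models of $\Pi$. A trace fixes the truth values on $B$, so it determines which admissible contexts the model satisfies.

**Theorem 4.** *$\Pi_1$ and $\Pi_2$ are equivalent at the interface iff $\mathrm{Tr}(\Pi_1)=\mathrm{Tr}(\Pi_2)$.*

The restriction to grounded models matters. With $W=B=V=At\setminus\{h\}$, the theorem shows that $\{a\leftarrow\mathrm{not}\,h;\ h\leftarrow\mathrm{not}\,a\}$ and $\{a\leftarrow\mathrm{not}\,a\}$ are equivalent. Only the first has a model with $a=\mathsf f$, but that model is not grounded.

**Lemma 4.** *Let all heads of $R$ lie in $W$, and put $\Gamma=\Gamma_{\Pi\cup R}$.*

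*(a) $\Gamma(Y)=C_\Pi(\Gamma(Y)_W,Y)$ for all $Y$.*

*(b) If $\mathrm{WF}(\Pi\cup R)=(T,P)$, then $\mathrm{WF}(\Pi\cup\mathrm{pin}(T_W,P_W))=(T,P)$.*

*Proof.* (a) The right side is contained in $\Gamma(Y)$. So any rule of $R^Y$ whose body it contains has its head in $\Gamma(Y)_W$. The right side is therefore closed under $(\Pi\cup R)^Y$, which gives equality.

(b) Let $(T',P')=\mathrm{WF}(\Pi\cup\mathrm{pin}(T_W,P_W))$. By (a) and Lemma 2, $(T,P)$ is a partial stable model of that program. So $T'\subseteq T$ and $P'\supseteq P$.

Since $\Gamma(T')\supseteq\Gamma(T)=P$, we get $\Gamma(T')\supseteq C_\Pi(P_W,T')=P'$. Since $\Gamma(P')\subseteq\Gamma(P)=T$, part (a) gives $\Gamma(P')\subseteq C_\Pi(T_W,P')=T'$. Hence $\Gamma^2(T')\subseteq T'$, and $T\subseteq T'$. Thus $T'=T$ and $P'=C_\Pi(P_W,T)=P$. ∎

*Proof of Theorem 4, necessity.* Let $(T_1,X_1,P_1)$ be a grounded model of $\Pi_1$, and let $A\subseteq N\subseteq Z$ be the intersections of its three sets with $W$. Put
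$$(T_2,P_2)=\mathrm{WF}(\Pi_2\cup\mathrm{pin}(A,Z)),\qquad X_2=C_{\Pi_2}(N,T_2).$$
By Lemma 2, $T_2\subseteq X_2\subseteq P_2$, and this triple is a model of $\Pi_2$. Since $\mathrm{pin}(A,Z)$ is admissible, $(T_1,P_1)$ and $(T_2,P_2)$ agree on $V$. It remains to show that $X_1$ and $X_2$ agree on $B$, for then the new model is grounded and has the same trace.

Both triples are obtained from $A,N,Z$ in the same way. By symmetry, suppose that some $b\in B$ lies in $X_2\setminus X_1$. Then $b\notin T_1$, so $b\notin T_2$. Take the admissible context
$$R=E\cup\mathrm{pin}(A,N),\qquad E=\{a\leftarrow b:a\in Z\}.$$
For every $Y$ we have $C_{\Pi_1\cup E}(N,Y)\subseteq C_{\Pi_1}(Z,Y)$, and so
$$C_{\Pi_1\cup E}\big(A,C_{\Pi_1\cup E}(N,Y)\big)\supseteq C_{\Pi_1}\big(A,C_{\Pi_1}(Z,Y)\big).$$
By Lemma 2, the true atoms of $\mathrm{WF}(\Pi_1\cup R)$ include $T_1$. Its non-false atoms therefore lie in $C_{\Pi_1\cup E}(N,T_1)=X_1$. So $b$ is false there.

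However, $C_{\Pi_2\cup E}(N,T_2)$ contains $b$, hence $Z$, and so equals $P_2$. Also $C_{\Pi_2\cup E}(A,P_2)=T_2$, since $b\notin T_2$. Thus $(T_2,P_2)$ is partial stable for $\Pi_2\cup R$, and $b$ is not false in $\mathrm{WF}(\Pi_2\cup R)$. This contradicts equivalence, because $b\in V$.

*Sufficiency.* Fix an admissible $R$, and put $Q_i=\Pi_i\cup R$. For $Z\subseteq W$ let
$$(T_i(Z),P_i(Z))=\mathrm{WF}(Q_i\cup\mathrm{pin}(\emptyset,Z)).$$
By Lemma 2, $T_i(Z)$ is antitone in $Z$, while $P_i(Z)$ is monotone and contains $Z$. So the family
$$\mathcal Z=\{Z\subseteq W: P_1(Z)\cap W=P_2(Z)\cap W=Z\}$$
contains $W$ and is closed under intersections. Let $Z$ be its least member. Abbreviate $T_i=T_i(Z)$ and $P_i=P_i(Z)$, and put $X_i=\Gamma_{Q_i}(T_i)$. Then
$$T_i=\Gamma_{Q_i}(P_i)\subseteq X_i\subseteq C_{Q_i}(Z,T_i)=P_i .$$
Both $(T_i,P_i,P_i)$ and $(T_i,X_i,P_i)$ are models of $Q_i$. By Lemma 4, applied to $R\cup\mathrm{pin}(\emptyset,Z)$ and to $R$, both are grounded models of $\Pi_i$.

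*Step 1: $(T_1,P_1)$ and $(T_2,P_2)$ agree on $V$.* Let $(T',X',P')$ be a grounded model of $\Pi_2$ with the trace of $(T_1,P_1,P_1)$. It satisfies $R$, so $\Gamma_{Q_2}(P')\subseteq T'$. Also $P'_W=Z$, so Lemma 2 gives $P'=C_{\Pi_2}(Z,T')\subseteq C_{Q_2}(Z,T')$. Therefore
$$\Gamma_{Q_2}(C_{Q_2}(Z,T'))\subseteq T'.$$
By Lemma 2 and Tarski's principle, $T_2\subseteq T'$, and then $P_2\supseteq P'$. So $(T_2,P_2)\sqsubseteq(T_1,P_1)$ on $V$. The reverse holds by symmetry.

*Step 2: $X_1$ and $X_2$ agree on $W$.* Take a grounded model of $\Pi_2$ with the trace of $(T_1,X_1,P_1)$. The first and third sets of a grounded model are determined by their intersections with $W$. By Step 1, this model therefore has the form $(T_2,X'',P_2)$. It satisfies $R$, so $X_2\subseteq X''$. Hence $X_2\cap W\subseteq X_1\cap W$, and symmetry gives equality. Call the common set $Z'$. Then $Z'\subseteq Z$.

*Step 3: $(T_i,P_i)=\mathrm{WF}(Q_i)$.* Since $T_i(Z')\supseteq T_i$,
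$$P_i(Z')=C_{Q_i}(Z',T_i(Z'))\subseteq C_{Q_i}(Z',T_i)=X_i .$$
Hence $Z'\in\mathcal Z$, so $Z'=Z$. The last display now gives $P_i=X_i$, so $(T_i,P_i)$ is partial stable for $Q_i$. It lies below $(T_i(\emptyset),P_i(\emptyset))=\mathrm{WF}(Q_i)$ and therefore equals it. Step 1 completes the proof. ∎

## 7. Complexity

A *Datalog program* here is a finite set of function-free normal rules that are *safe*: every variable occurs in a positive body atom. We identify it with its ground instantiation over a countably infinite set of constants. Contexts for Datalog programs are Datalog programs. The bounds below for strong equivalence match those known for stable models [7, 9].

**Theorem 5.** *For finite propositional programs, each equivalence of Theorem 1 is coNP-complete, and so is equivalence at an interface given in the input. For Datalog programs, each equivalence of Theorem 1 is coNEXPTIME-complete.*

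*Proof of the upper bounds.* To refute propositional strong equivalence, guess a separating valuation.

For an interface, atoms that occur in neither program can be ignored. In grounded models of either program they take any value, independently of the other atoms, if they lie in $W$, and they take the value $\mathsf f$ otherwise. Now guess $A\subseteq N\subseteq Z\subseteq W$. Each program has at most one grounded model with these intersections with $W$. It can be found in polynomial time, since well-founded models can [14]. Accept if exactly one program has such a model, or if both do and the traces differ.

For Datalog, let $v$ be an $L$-model of one program that violates a ground rule $r$ of the other. Let $D$ consist of the constants in $r$ and in the two non-ground programs. Reset to $\mathsf f$ every atom that has a constant outside $D$ or a predicate occurring in neither program. By safety, the result is still a model of the first program, and it still violates $r$.

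Only finitely many atoms now differ from $\mathsf f$, so Theorem 1 supplies a finite ground context. Theorem 1 therefore holds with Datalog contexts. Since $|D|$ is at most linear in the input, the valuation can be guessed and checked in exponential time.

*Proof of the lower bounds.* We adapt the reduction of [4]. Given a set $\Sigma$ of clauses and a new atom $z$, let $\Pi_\Sigma$ contain
$$z\leftarrow d_1,\dots,d_k,\mathrm{not}\,e_1,\dots,\mathrm{not}\,e_m$$
for each clause $\neg d_1\vee\dots\vee\neg d_k\vee e_1\vee\dots\vee e_m$. Compare $\Pi_\Sigma$ with $\Pi_\Sigma\cup\{z\leftarrow\mathrm{not}\,z\}$.

A satisfying assignment of $\Sigma$, extended by $z=\mathsf f$, is a two-valued model of only the first program. Conversely, let $(H,T,X,P)$ be a model of only the first program. Then $z$ has value at most $\mathsf f^*$, and so does some literal of each body. Each clause thus has some $d_i\notin X$ or some $e_j\in T\subseteq X$. Hence $X$ satisfies $\Sigma$.

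So under each of the four semantics, the programs are strongly equivalent iff $\Sigma$ is unsatisfiable. This gives coNP-hardness, including for interfaces, by taking $W=At$.

Satisfiability of function-free, equality-free first-order clauses is NEXPTIME-hard. This is Lewis's theorem on the Bernays–Schönfinkel class [8], after Skolemization and definitional conversion to clauses. We may assume that $\Sigma$ contains a constant. Use the same construction with a new predicate $\mathit{dom}$. Add $\mathit{dom}(x)$ to each body for each variable $x$ of the rule, and add the fact $\mathit{dom}(c)$ for each constant $c$ of $\Sigma$. The preceding argument then applies to the ground instances of $\Sigma$ over its own constants, and Herbrand's theorem completes the reduction. ∎
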